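\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP^{\infty}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\THH}{\operatorname{THH}}

\begin{document}

\title{Quotients of complex cobordism that are Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that connective complex $K$-theory is the $MU$-module Thom spectrum of a double loop map, and that for $p\geq 5$ a truncated Brown--Peterson spectrum $\BPn n$ arises in this way precisely when $n\leq 1$. For single loop maps we reduce the question to Steenrod's problem on polynomial cohomology rings.
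\end{abstract}

\maketitle

\section{Introduction}
This paper is about analogues of the Hopkins--Mahowald theorem at positive chromatic height. Given a commutative ring spectrum $R$ and an $r$-fold loop map
\[
f\co X\to BGL_1(R)
\]
with $X$ connected, the Thom spectrum $T(f)$ is an $E_r$ $R$-algebra. We call an algebra of this form an \emph{$E_r$ Thom spectrum over $R$}. By the theorem of Mahowald \cite{Mah}, and of Hopkins for $p$ odd, $H\F_p$ is an $E_2$ Thom spectrum over the $p$-complete sphere. It is an old problem to describe connective $K$-theory, and more generally the spectra $\BPn n$, in a similar way.

Over the sphere there is no such description of $ku$, see Rudyak \cite{Ru} and Angeltveit--Hill--Lawson \cite{AHL}. Angelini-Knoll and Chaminadour \cite{AKC} have ruled out double loop maps for the higher $\BPn n$ at the prime $2$. One must therefore change the ground ring. Devalapurkar \cite{De} discusses conjectures over Ravenel's spectra $T(n)$, and Hahn--Wilson \cite{HW} use Thom spectra over polynomial extensions of $MU$.

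For $MU$ itself, Basu--Sagave--Schlichtkrull \cite{BSS} realize quotients by classes of degrees $2,4,\dots,2n$ as Thom spectra of loop maps on $SU(n+1)$. The strongest results known to us are those of Cranford \cite{Cr}. He shows that $ku$ and $H\Z$ are $E_1$ Thom spectra over $MU$, with base spaces $BBSU$ and $SU$, and that neither is an $E_2$ Thom spectrum with that base. He also shows that $H\Z_{(p)}$ is an $E_3$ Thom spectrum over $MU_{(p)}$. This leaves open whether $ku$, or any $\BPn n$ with $n\geq1$, is an $E_2$ Thom spectrum over complex cobordism.

\subsection{Connective $K$-theory}
Let $\Lambda$ be $\Z$ or $\Z_{(p)}$, and let $R$ be $MU$ or $MU_{(p)}$ accordingly. Given $D\subseteq\{2,3,\dots\}$, we say that an $R$-algebra $A$ is a \emph{quotient of type $D$} if $R_*\to A_*$ is surjective and its kernel $J$ is generated by elements
\[
y_k\in R_{2k-2},\qquad k\in D,
\]
that are part of a system of polynomial generators for $R_*$. Thus $H\Z$ has type $\{2,3,\dots\}$. The Todd genus makes $ku$ an $E_\infty$ $MU$-algebra \cite{Jo}, of type $\{3,4,\dots\}$. Recall that two simply connected spaces of finite type are in the same \emph{genus} if they become equivalent after localization at each prime.

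\begin{theorem}\label{kutheorem}
There is a space $V$ in the genus of $SU/SU(3)$ and a double loop map
\[
f\co \Omega^2V\to BGL_1(MU)
\]
such that $T(f)\simeq ku$ as $E_2$ $MU$-algebras. The same holds, with $SU/SU(m)$ in place of $SU/SU(3)$, for every $E_2$ $MU$-algebra that is a quotient of type $\{m,m+1,\dots\}$, $m\geq2$.
\end{theorem}

After localizing at a prime one may take $V$ to be the Stiefel manifold itself. The spaces $\Omega^2(SU/SU(3))$ and $BBSU$ have the same homology groups, but only the former has the right homology operations. For $H\Z$ we get one more loop.

\begin{theorem}\label{Ztheorem}
The spectrum $H\Z$ is an $E_3$ Thom spectrum over $MU$, with base space in the genus of $SU$.
\end{theorem}

By Cranford's result, the passage to the genus cannot be avoided here.

\subsection{Truncated Brown--Peterson spectra}
For $0\leq n\leq\infty$, a \emph{form of $\BPn n$} is a quotient of $MU_{(p)}$ of type
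\[
D_n=\{2,3,\dots\}\setminus\{p^i: 1\leq i\leq n\},
\]
where $\BPn\infty$ means $BP$. For every finite $n$ there are forms that are $E_3$ $MU_{(p)}$-algebras \cite{HW}. The failure in the second part of the next theorem is therefore not a lack of commutativity.

\begin{theorem}\label{BPtheorem}
\textup{(i)} At every prime, each $E_2$ $MU_{(p)}$-algebra form of $\BPn0$ or $\BPn1$ is an $E_2$ Thom spectrum over $MU_{(p)}$.

\textup{(ii)} If $p\geq5$ and $2\leq n\leq\infty$, then no $E_2$ Thom spectrum over $MU_{(p)}$ is equivalent to $\BPn n$, even as a spectrum.
\end{theorem}

There is no restriction on the base space in (ii). The proof shows that its classifying space would have an impossible Hopf algebra as its homology. We do not decide the case $n\geq2$ at the primes $2$ and $3$, nor whether $ku$ is an $E_3$ Thom spectrum.

\subsection{Loop maps and Steenrod's problem}
For single loop maps the answer depends only on the type.

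\begin{theorem}\label{looptheorem}
An $E_1$ quotient of type $D$ is an $E_1$ Thom spectrum over $R$ if and only if there is a simply connected space $Y$, with $H_*(Y;\Lambda)$ of finite type, such that $H^*(Y;\Lambda)$ is a polynomial algebra with one generator of degree $2k$ for each $k\in D$.
\end{theorem}

\begin{example}
Andersen and Grodal \cite{AG} prove that a finitely generated polynomial cohomology ring over $\Z$ has the degrees of a product of spaces $\CP$, $BSU(n)$ and $BSp(n)$. Hence a quotient of $MU$ of finite non-empty type $D$ is an $E_1$ Thom spectrum exactly when $D=\{2,3,\dots,n\}$ or $D=\{2,4,\dots,2n\}$. As an example of infinite type, we show in Proposition \ref{tmfprop} that every form of $\BPn2$ at the prime $2$ is an $E_1$ Thom spectrum.
\end{example}

\subsection{Organization of the paper}
Section \ref{prelimsection} associates to a quotient $A$ a coalgebra $\Theta(A)$, which is the homology of $BX$ whenever $A$ is a Thom spectrum with base $X$. In Section \ref{realizationsection} we prove a converse and deduce Theorem \ref{looptheorem}. Suitable spaces are constructed in Section \ref{stiefelsection}, where we prove Theorems \ref{kutheorem}, \ref{Ztheorem} and \ref{BPtheorem}(i). Section \ref{obstructionsection} contains the proof of Theorem \ref{BPtheorem}(ii). A lemma on mixing homotopy types is placed in Appendix \ref{mixingsection}.

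\subsection{Notation and conventions}
Homology has coefficients in $\Lambda$ unless otherwise indicated. When $\Lambda=\Z_{(p)}$, simply connected spaces are tacitly localized and built from $p$-local cells. We write $Q$ for indecomposables, $\sigma$ for homology suspensions, and $\nu$ for the $p$-adic valuation. Graded objects are of finite type. We use two standard facts about them without further comment. A connected, evenly graded, commutative Hopf algebra over $\F_p$ without nilpotent elements is polynomial, by Borel's theorem \cite{MM}. A commutative graded $\Z_{(p)}$-algebra that is free as a module and polynomial mod $p$ is polynomial.

\section{Preliminaries on Thom spectra and bar constructions}\label{prelimsection}
In this section and the next, $r\geq1$ and $A$ is an $E_r$ $R$-algebra that is a quotient of type $D$.

\subsection{Thom spectra}
The Thom spectrum functor is symmetric monoidal and preserves colimits. Over the sphere see \cite{LMS}, Section IX, and \cite{Sch}; for $R$-modules see \cite{ABGHR}, \cite{AB}, \cite{BSS}. It also commutes with base change. Let $f\co X\to BGL_1(R)$ be an $r$-fold loop map for which $\pi_1X\to\Lambda^\times$ is trivial. Then the composite to $BGL_1(H\Lambda)=K(\Lambda^\times,1)$ is canonically null as an $r$-fold loop map, and we get a natural Thom isomorphism of $E_r$ algebras
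\begin{equation}\label{thomiso}
H\Lambda\wedge_RT(f)\simeq H\Lambda\wedge X_+.
\end{equation}

Consider the space of pairs consisting of an $R$-module $L$ in $BGL_1(R)$ and an $R$-module map $L\to A$. Let $W$ be the component of the unit $R\to A$. By \cite{AB}, Theorem 3.5, the projection $W\to BGL_1(R)$ is an $E_r$ map, and its Thom spectrum comes with a map of $E_r$ $R$-algebras to $A$.

\begin{lemma}\label{Wlemma}
The map $W\to BGL_1(R)$ is injective on homotopy groups and identifies $\pi_{i+1}W$ with $J_i$.
\end{lemma}
\begin{proof}
The fibre is a union of components of $\Omega^\infty A$, and the connecting map $GL_1(R)\to\Omega^\infty A$ is induced by the unit. This map is injective on $\pi_0$. In positive degrees it is surjective with kernel $J$.
\end{proof}

\subsection{The coalgebra associated to a quotient}
The truncation $A\to H\Lambda$ makes $C(A)=H\Lambda\wedge_RA$ an augmented $E_r$ $H\Lambda$-algebra. We write
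\[
\Theta(A)=\pi_*\bigl(H\Lambda\wedge_{C(A)}H\Lambda\bigr)
\]
for the homotopy of its bar construction. It is free by the next lemma, hence a coalgebra, and a Hopf algebra if $r\geq2$. See \cite{Lu}, Section 5.2, for these structures.

Since $A$ is even, the unit extends uniquely to a map $R/y_k\to A$. The top cell defines a class $\sigma y_k\in\pi_{2k-1}C(A)$, and we write $t_k\in\Theta_{2k}(A)$ for its suspension.

\begin{lemma}\label{thetalemma}
The algebra $\pi_*C(A)$ is exterior on the $\sigma y_k$. The module $\Theta(A)$ is free and has a filtration whose associated graded is the divided power coalgebra on the $t_k$. The primitives of $\Theta(A)$ and of $\Theta(A)/p$ are spanned by the $t_k$. The map $\Theta(A)\to\Theta(H\Lambda)$ is injective, also mod $p$.
\end{lemma}
\begin{proof}
The $y_k$ form a regular sequence, so the multiplication in $A$ gives an equivalence of $R$-modules from the smash product of the $R/y_k$ to $A$. The ordered products of distinct $\sigma y_k$ therefore form a basis of $\pi_*C(A)$. The same applies to $H\Lambda$, using a system of generators that contains the $y_k$. Thus $\pi_*C(A)$ embeds in $\pi_*C(H\Lambda)$, which is torsion free and graded commutative. This proves the first statement. The $E^2$-term of the bar spectral sequence is then the divided power coalgebra on the $t_k$. It is concentrated in even degrees, so the spectral sequence collapses, and the other statements follow.
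\end{proof}

\begin{proposition}\label{necessary}
If $A\simeq T(f)$ for an $r$-fold loop map $f\co X\to BGL_1(R)$, then $H_*(BX)\cong\Theta(A)$ as coalgebras, and as Hopf algebras if $r\geq2$.
\end{proposition}
\begin{proof}
The group $\pi_0T(f)$ is the module of coinvariants for the action of $\pi_1X$ on $\Lambda$. Since $\pi_0A=\Lambda$, this action is trivial. Now apply the bar construction to (\ref{thomiso}).
\end{proof}

Call a bicommutative Hopf algebra over $\Lambda$ \emph{bipolynomial of type $D$} if, at each prime, both it and its dual are polynomial with one generator of degree $2k$ for each $k\in D$. Ravenel and Wilson \cite{RW} prove that a bipolynomial Hopf algebra over $\Z_{(p)}$ is a tensor product of Witt vector Hopf algebras, each with generators in degrees $2k,2kp,2kp^2,\dots$ for some $k$. In particular, any two of the same type are isomorphic.

\begin{proposition}\label{bipolynomial}
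If $r\geq2$, then $\Theta(A)$ is bipolynomial of type $D$.
\end{proposition}
\begin{proof}
The Hopf algebra $\Theta(H\Lambda)$ is commutative. It is also cocommutative, being torsion free and rationally generated by primitives. The same then holds for $\Theta(A)$. Its dual is commutative with polynomial associated graded, hence polynomial.

It remains to show that $\Theta(A)/p$ has no nilpotent elements. The calculation in Lemma \ref{thetalemma} applies to $H\F_p\wedge_RH\F_p$, with an extra generator $\sigma p$. It shows that $\Theta(A)/p$ embeds in $\Theta'=\pi_*\THH(H\F_p/R)$, and that the primitives of $\Theta'$ have a basis $t_k$, $k\geq1$. The ring $\Theta'$ is known to be polynomial by \cite{HW}, Section 2; here is a short argument for what we need. The $p$th power map is a map of coalgebras, so it suffices to show that $t_k^p\neq0$ for all $k$.

The multiplicative Thom isomorphism (\cite{Sch}, Section 7) identifies $H\F_p\wedge R$ with $H\F_p\wedge BU_+$. The natural map
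\[
H\F_p\wedge_RH\F_p\to H\F_p\wedge_{H\F_p\wedge R}H\F_p\simeq H\F_p\wedge SU_+
\]
therefore induces a ring map $\Theta'\to H_*(BSU;\F_p)$. If $k$ is not a power of $p$, then a polynomial generator of $R_*$ of degree $2k-2$ is indecomposable in $H_*(R;\F_p)$. Thus $t_k$ has non-zero image in the polynomial ring $H_*(BSU;\F_p)$, and $t_k^p\neq0$.

For the remaining $k$ we use the equivalence
\[
\THH(H\F_p/R)\simeq\THH(H\F_p)\wedge_{\THH(R)\wedge_RH\F_p}H\F_p.
\]
The homotopy of $\THH(R)\wedge_RH\F_p$ is exterior on odd generators, and $\pi_*\THH(H\F_p)=\F_p[u]$ with $|u|=2$ by B\"okstedt \cite{Bo}. The K\"unneth spectral sequence is therefore concentrated in even degrees, and $\F_p[u]$ embeds in $\Theta'$. The class $u^{p^i}$ is a non-zero primitive, hence a unit multiple of $t_{p^i}$.
\end{proof}

\section{Realizing quotients as Thom spectra}\label{realizationsection}
Let $Z$ be an $(r+2)$-connected space with free homology of finite type. Give it a cell structure with trivial cellular differential, and put $Y=\Omega^{r-1}Z$. A map $g\co Z\to B^rW$ determines an $r$-fold loop map $f\co\Omega^rZ\to BGL_1(R)$ and a map of $E_r$ algebras $T(f)\to A$. Using (\ref{thomiso}) we get a map of coalgebras
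\[
\phi_g\co H_*(Y)\to H_*(BW)\to\Theta(A),
\]
which is a map of Hopf algebras if $r\geq2$.

\begin{lemma}\label{detection}
If $\phi_g$ is an isomorphism, then $T(f)\to A$ is an equivalence.
\end{lemma}
\begin{proof}
Suppose that the cofibre of $H\Lambda\wedge_RT(f)\to C(A)$ has its first non-zero homotopy group in degree $i$. Then the cofibre of the map of bar constructions has the same group in degree $i+1$. Hence the first map is an equivalence, and $H\Lambda\wedge_R(-)$ detects equivalences of connective $R$-modules.
\end{proof}

Chadwick--Mandell \cite{CM} and Basu--Sagave--Schlichtkrull \cite{BSS} construct structured maps by mapping spaces with even cells to spaces with even homotopy groups. We need a variant that allows cells of both parities.

\begin{lemma}\label{extension}
Every map from a skeleton of $Z$ to $B^rW$ extends over $Z$.
\end{lemma}
\begin{proof}
An attaching map $S^n\to Z^{(n)}$ is zero in homology, hence stably of finite order. Its composite with any map to the infinite loop space $B^{r+1}GL_1(R)$ has finite order, and is therefore null because $R_*$ is torsion free. By Lemma \ref{Wlemma} the composite is already null in $B^rW$.
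\end{proof}

\begin{lemma}\label{variation}
Let $k\in D$ and $n=2k+r-1$. Given $g$ and a homomorphism $d\co H_n(Z)\to\Lambda$, there is a map $g'$ that agrees with $g$ on $Z^{(n-1)}$, such that $\phi_{g'}=\phi_g$ in degrees below $2k$ and
\[
\phi_{g'}(z)=\phi_g(z)+d(\sigma^{r-1}z)\,t_k,\qquad z\in H_{2k}(Y).
\]
\end{lemma}
\begin{proof}
The class $y_k$ defines an element of $\pi_{2k-1}W$. The Thom spectrum of the corresponding map $S^{2k-1}\to BGL_1(R)$ is $R/y_k$. The Hurewicz image of this element in $H_{2k}(BW)$ therefore maps to $\pm t_k$, and we choose the sign of the element so as to get $t_k$.

Let $S=Z^{(n)}/Z^{(n-1)}$. Define $g'$ on $Z^{(n)}$ as the coaction $Z^{(n)}\to Z^{(n)}\vee S$ followed by $g$ on the first summand and by $d\cdot y_k$ on the second. Extend it using Lemma \ref{extension}.

The homology of $Y$ in degrees below $2k$ comes from $\Omega^{r-1}Z^{(n-1)}$, and that in degree $2k$ comes from $\Omega^{r-1}Z^{(n)}$. Comparing the wedge with the product gives
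\[
H_{2k}\bigl(\Omega^{r-1}(Z^{(n)}\vee S)\bigr)\cong H_{2k}(\Omega^{r-1}Z^{(n)})\oplus H_n(S).
\]
Under this isomorphism the coaction takes $z$ to $(z,\sigma^{r-1}z)$, which gives the formula.
\end{proof}

When we apply this lemma for increasing $k$, the resulting maps stabilize on each skeleton and so define a map on $Z$.

\begin{proof}[Proof of Theorem \ref{looptheorem}]
If $A$ is a Thom spectrum with base $X$, then $H^*(BX)$ is dual to $\Theta(A)$ by Proposition \ref{necessary}. It is a commutative ring with polynomial associated graded, hence polynomial of the required type.

Conversely, let $Z=Y$ be given. For $k\in D$ the primitives in $H_{2k}(Y)$ form a direct summand of rank one, with generator $s_k$, and the $s_k$ also span the primitives mod $p$. For any $g$ the class $\phi_g(s_k)$ is a multiple of $t_k$. Using Lemma \ref{variation} inductively, we arrange that $\phi_g(s_k)=t_k$ for all $k$. Then $\phi_g$ is injective on primitives mod $p$, hence injective mod $p$, for each prime $p$ not invertible in $\Lambda$. The two sides have the same ranks, so $\phi_g$ is an isomorphism and Lemma \ref{detection} applies.
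\end{proof}

\begin{definition}
Let $r\geq2$. An $(r+2)$-connected space $Z$ with free homology of finite type is \emph{$r$-admissible of type $D$} if $H_*(\Omega^{r-1}Z)$ is bipolynomial of type $D$ and
\[
\sigma^{r-1}\co QH_*(\Omega^{r-1}Z)\to H_{*+r-1}(Z)
\]
is split injective.
\end{definition}

\begin{proposition}\label{sufficient}
Let $Z$ be $r$-admissible of type $D$, and suppose that there is an isomorphism of Hopf algebras $\alpha\co H_*(Y)\to\Theta(A)$. Then $A$ is the Thom spectrum of an $r$-fold loop map on $\Omega^rZ$. If $\Lambda=\Z_{(p)}$, such an isomorphism always exists.
\end{proposition}
\begin{proof}
Suppose that $\phi_g=\alpha$ in degrees below $2k$. In degree $2k$ the difference $\alpha-\phi_g$ vanishes on decomposables and takes values in the primitives. It is therefore zero if $k\notin D$. If $k\in D$, admissibility allows us to write it as $z\mapsto d(\sigma^{r-1}z)t_k$, and Lemma \ref{variation} removes it. By induction we find $g$ with $\phi_g=\alpha$, and we apply Lemma \ref{detection}. The last statement follows from Proposition \ref{bipolynomial} and the theorem of Ravenel and Wilson.
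\end{proof}

\begin{proposition}\label{integral}
Let $\Lambda=\Z$, and let $Z$ be $r$-admissible of type $D$ and rationally a product of Eilenberg--Mac Lane spaces. Then $A$ is the Thom spectrum of an $r$-fold loop map on $\Omega^rZ'$, for some $Z'$ in the genus of $Z$.
\end{proposition}
\begin{proof}
Let $s_k$ generate the primitives in $H_{2k}(Y)$. For each prime $p$ choose an isomorphism $\alpha_p\co H_*(Y)_{(p)}\to\Theta(A)_{(p)}$ of Hopf algebras. Then $\alpha_p(s_k)=u_{k,p}t_k$ with $u_{k,p}\in\Z_{(p)}^\times$. Lemma \ref{mixing} gives a space $Z'$ with the same homotopy groups as $Z$, and equivalences $h_p\co Z_{(p)}\to Z'_{(p)}$ that induce multiplication by $u_{k,p}$ on $\pi_{2k+r-1}$. Admissibility can be checked one prime at a time, so $Z'$ is admissible.

Put $Y'=\Omega^{r-1}Z'$. The rational homology of $Y$ and of $Y'$ is the polynomial algebra on the rational homotopy groups, so we may identify both with $\Q[s_k:k\in D]$. Let $\alpha\co H_*(Y';\Q)\to\Theta(A)\otimes\Q$ take $s_k$ to $t_k$. Then $\alpha\circ(h_p)_*=\alpha_p$, since the two maps agree on the $s_k$. Thus $\alpha$ takes $H_*(Y')_{(p)}$ onto $\Theta(A)_{(p)}$ for every $p$. It therefore restricts to an integral isomorphism, and Proposition \ref{sufficient} applies.
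\end{proof}

\section{Stiefel manifolds and connective $K$-theory}\label{stiefelsection}
Our admissible spaces for $r=2$ are all obtained from the following lemma.

\begin{lemma}\label{fibrelemma}
Let $C\to BSU$ be a map from a simply connected space of finite type, and suppose that $H^*(BSU)\to H^*(C)$ is surjective. Suppose also that the kernel is generated by classes of degrees $2k+2$, $k\in D$, which are part of a system of polynomial generators. Then the homotopy fibre $Z$ is $2$-admissible of type $D$, and it is rationally a product of Eilenberg--Mac Lane spaces.
\end{lemma}
\begin{proof}
By the Eilenberg--Moore spectral sequence, $H^*(Z)$ is exterior on classes of degrees $2k+1$, $k\in D$. These map to part of a system of exterior generators for $H^*(SU)$. In particular $Z$ has the stated rational type.

The spectral sequence for the loop space has as $E^2$-term a polynomial algebra on classes of degrees $2k$, so it collapses. Comparing with $SU$, we see that $H_*(\Omega SU)\to H_*(\Omega Z)$ is surjective. Hence $H_*(\Omega Z)$ is commutative, and therefore polynomial. Its generators suspend to a basis for the primitives of $H_*(Z)$, which form a direct summand. Finally, $H^*(\Omega Z;\F_p)$ is a sub-Hopf algebra of $H^*(\Omega SU;\F_p)=H^*(BU;\F_p)$. It has no nilpotent elements, so it is polynomial, and its type is determined by the Poincar\'e series.
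\end{proof}

\begin{proof}[Proof of Theorem \ref{kutheorem}]
Lemma \ref{fibrelemma}, applied to $BSU(m)\to BSU$, shows that $SU/SU(m)$ is $2$-admissible of type $\{m,m+1,\dots\}$. The result now follows from Proposition \ref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ztheorem}]
Let $Z=BU\langle6\rangle$, so that $\Omega^2Z=BSU$ and $\Omega^3Z=SU$. The Hopf algebra $H_*(BSU)$ is bipolynomial of type $\{2,3,\dots\}$. By the bar spectral sequence, $H_*(\Omega Z)$ is exterior on the suspensions of its generators. A second application shows that $H_*(Z)$ is free and that the double suspensions are part of a basis. Thus $Z$ is $3$-admissible. Being an $H$-space, it is rationally a product of Eilenberg--Mac Lane spaces, so Proposition \ref{integral} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BPtheorem}\textup{(i)}]
By Proposition \ref{sufficient} it suffices to find $2$-admissible spaces of types $D_0$ and $D_1$. We use $SU/SU(2)$ for $D_0$, and $SU/SU(3)$ for $D_1$ when $p=2$.

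Let $p$ be odd. The dihedral group of order $2(p+1)$ acts on the unramified quadratic extension of $\Z_p$ by roots of unity and conjugation. Over $\F_{p^2}$ there are coordinates $\zeta,\bar\zeta$ with $P^1\zeta=\bar\zeta^{\,p}$ and $P^1\bar\zeta=\zeta^p$, in which the invariants are generated by $\zeta\bar\zeta$ and $\zeta^{p+1}+\bar\zeta^{\,p+1}$. The construction of Clark and Ewing \cite{CE} therefore gives a simply connected $p$-complete space with mod $p$ cohomology $\F_p[y,P^1y]$, $|y|=4$.

The rationalization of this space is $K(\Q_p,4)\times K(\Q_p,2p+2)$. Pulling back from the corresponding product with $\Q$ in place of $\Q_p$, we get a $p$-local space $C$ of finite type with the same mod $p$ cohomology. Since $C$ has even cells and $BSU$ has even homotopy groups, there is a map $C\to BSU$ taking $c_2$ to $y$ mod $p$. It is surjective in cohomology because it commutes with $P^1$. Its kernel is generated by polynomial generators of degrees $2j$, $j\neq2,p+1$. By Lemma \ref{fibrelemma} the fibre is $2$-admissible of type $D_1$.
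\end{proof}

We end this section with an example at height two. It applies in particular to $tmf_1(3)_{(2)}$, see \cite{LN}.

\begin{proposition}\label{tmfprop}
At the prime $2$, every $E_1$ form of $\BPn2$ is an $E_1$ Thom spectrum over $MU_{(2)}$.
\end{proposition}
\begin{proof}
We have $D_2=\{3,5,7,\dots\}\cup\{6,8,10,\dots\}$. By Theorem \ref{looptheorem} it suffices to realize each of these two sets by a polynomial cohomology ring. The ring $H^*(SO/U)$ is polynomial on generators of degrees $2,6,10,\dots$, see \cite{MT}. The circle bundle on the first generator therefore realizes the first set.

Let $Y$ be the homotopy fibre of $SU(6)/Sp(3)\to SU/Sp$. In cohomology this map is the projection of an exterior algebra on classes of degrees $5,9,13,\dots$ onto the exterior algebra on the first two. Hence the homology of $G=\Omega(SU(6)/Sp(3))$ is the subalgebra of $H_*(\Omega(SU/Sp))=H_*(BSp)$ on the polynomial generators of degrees $4$ and $8$. Since $Y$ is the homotopy orbit space of $G$ acting on $\Omega(SU/Sp)$, the coalgebra $H_*(Y)$ is the quotient Hopf algebra. Thus $H^*(Y;\F_2)$ is a sub-Hopf algebra of $H^*(BSp;\F_2)$, and so is polynomial. Its generators have degrees $12,16,20,\dots$, as required.
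\end{proof}

\section{The obstruction at height two}\label{obstructionsection}
From now on $p\geq5$ and $\Lambda=\Z_{(p)}$. Theorem \ref{BPtheorem}(ii) will be deduced from the following statement about spaces.

\begin{theorem}\label{nonrealization}
Suppose that $2p-1\in D$, while $p\notin D$ and $p^2\notin D$. Then there is no simply connected loop space $Y$ such that $H_*(Y)$ is bipolynomial of type $D$.
\end{theorem}

The proof starts by counting valuations of Adams operations, in the manner of Adams--Atiyah \cite{AA} and Hubbuck \cite{Hu}. This alone gives no contradiction, but it allows us to compare $Y$ with $\CP$. The contradiction then comes from a calculation in $BP_*(\CP)$ involving $v_2$.

\subsection{A calculation in $BP_*(\CP)$}
We put $k_i=1+i(p-1)$, so that
\[
k_1=p,\qquad k_2=2p-1,\qquad k_{p+1}=p^2,\qquad pk_i=k_{pi+1}.
\]
Fix an integer $c$ that generates $(\Z/p^2)^\times$, and let $\rho_i=c^{k_i}$. Then
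\begin{equation}\label{valuation}
\nu(\rho_i-\rho_j)=1+\nu(i-j).
\end{equation}

Let $H=H_*(BP)=\Z_{(p)}[m_1,m_2,\dots]$. The \emph{weight} of a homogeneous element is its degree divided by $2p-2$. We regard $BP_*$ as a subring of $H$, with
\[
v_1=pm_1,\qquad v_2=pm_2-p^pm_1^{p+1}.
\]
For a space $X$ with free homology, the Hurewicz map embeds $BP_*(X)$ in $H\otimes H_*(X)$. This defines a pairing $\langle z,\gamma\rangle\in H$ for $z\in H^*(X)$ and $\gamma\in BP_*(X)$.

Let $z$ now be the generator of $H^2(\CP)$, and let $\beta_j\in BP_{2j}(\CP)$ be the standard basis elements. Then $\langle z^n,\beta_j\rangle$ is the coefficient of $x^j$ in
\[
(x+m_1x^p+m_2x^{p^2}+\cdots)^n.
\]
See \cite{Ad}, Part II, for these facts.

\begin{lemma}\label{CPlemma}
Let $N=3p+5$, and let $\gamma\in BP_{2k_N}(\CP)$ satisfy
\[
\langle z^p,\gamma\rangle=\langle z^{p^2},\gamma\rangle=0.
\]
Then $\langle z^n,\gamma\rangle\in p^2H$ for all $n$.
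\end{lemma}

We need some notation for the proof. Write an arbitrary element $\gamma$ of $BP_{2k_N}(\CP)$ as $\sum_ia_i\beta_{k_i}$, where $a_i\in BP_*$ has weight $N-i$, and put $w=\sum_ia_i$. Since $N<p^2+p+1$, only $m_1$ and $m_2$ occur. With $g=1+m_1+m_2$ we have
\begin{equation}\label{pairing}
\langle z^{k_j},\gamma\rangle=\text{the part of weight $N-j$ of $w\,g^{k_j}$}.
\end{equation}
Write $w=\sum w_{s,b}m_1^sm_2^b$. Since $w$ is a polynomial in $v_1$ and $v_2$, and $v_2\equiv pm_2$ mod $p^5$,
\begin{equation}\label{wbound}
\nu(w_{s,b})\geq\min(s+b,5).
\end{equation}
The coefficient of $m_1^jm_2^l$ in $g^n$ is
\[
M_n(j,l)=\binom n{j+l}\binom{j+l}l.
\]

Suppose that $w\in p^eH$, where $e\leq2$, and let $\omega_{s,b}\in\F_p$ be the residue of $p^{-e}w_{s,b}$. Define
\[
\Phi_\tau=\sum_{s+b\leq2}\frac{(-1)^{s+b}}{4-s-b}\binom{4-s-b}{\tau-b}\omega_{s,b}.
\]
Explicitly,
\begin{align*}
\Phi_0&=\tfrac14\omega_{0,0}-\tfrac13\omega_{1,0}+\tfrac12\omega_{2,0},\\
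\Phi_1&=\omega_{0,0}-\omega_{1,0}-\tfrac13\omega_{0,1}+\omega_{2,0}+\tfrac12\omega_{1,1},\\
\Phi_2&=\tfrac32\omega_{0,0}-\omega_{1,0}-\omega_{0,1}+\tfrac12\omega_{2,0}+\omega_{1,1}+\tfrac12\omega_{0,2},\\
\Phi_3&=\omega_{0,0}-\tfrac13\omega_{1,0}-\omega_{0,1}+\tfrac12\omega_{1,1}+\omega_{0,2},
\end{align*}
and therefore
\begin{equation}\label{relation}
\Phi_3=4\Phi_0-3\Phi_1+2\Phi_2.
\end{equation}

\begin{lemma}\label{Philemma}
\textup{(a)} If $\langle z^{p^2},\gamma\rangle=0$, then $\Phi_0=\Phi_1=0$. If in addition $\nu(w_{2,2})\geq5$, then $\Phi_2=0$.

\textup{(b)} If $e=2$, then the coefficient of $m_1m_2^3$ in $\langle z^p,\gamma\rangle$ is congruent to $\pm p^3\Phi_3$ mod $p^4$.
\end{lemma}
\begin{proof}
For $n=p$ or $n=p^2$, and $0<m<n$ prime to $p$, we have
\begin{equation}\label{binomial}
\binom nm=\frac nm\binom{n-1}{m-1}\equiv(-1)^{m-1}\frac nm\mod pn.
\end{equation}

For (a) we use (\ref{pairing}) with $j=p+1$. The monomials of weight $2p+4$ are $m_1^{\mu}m_2^\tau$, where $(\mu,\tau)$ is $(2p+4,0)$, $(p+3,1)$ or $(2,2)$. In each case $\mu+\tau\equiv4$ mod $p$. The coefficient of such a monomial is
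\[
\sum_{s\leq\mu,\ b\leq\tau}w_{s,b}\,M_{p^2}(\mu-s,\tau-b).
\]

We claim that the terms with $s+b\geq3$ vanish mod $p^5$. The number $M_{p^2}(j,l)$ occurring here is divisible by $p^2$ unless $l=0$ and $p$ divides $j$. Outside this case the claim follows from (\ref{wbound}). If $l=0$ and $j$ is a positive multiple of $p$, then $M_{p^2}(j,0)$ is divisible by $p$ and $s+b\geq4$, so (\ref{wbound}) again suffices. If $j=l=0$, the term is $w_{\mu,\tau}$. This vanishes mod $p^5$ by (\ref{wbound}) for $\tau\leq1$, and by hypothesis for $\tau=2$.

By (\ref{binomial}), the terms with $s+b\leq2$ add up to $\pm p^{e+2}\Phi_\tau$ mod $p^{e+3}$. Since $e+3\leq5$, this proves (a).

For (b) we use (\ref{pairing}) with $j=1$. The coefficient is the sum of the terms $w_{s,b}M_p(1-s,3-b)$. All these numbers $M_p$ are divisible by $p$, except the one multiplying $w_{1,3}$. By (\ref{wbound}) the terms with $s+b\geq3$ therefore vanish mod $p^4$. The others add up to $\pm p^3\Phi_3$ mod $p^4$, again by (\ref{binomial}).
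\end{proof}

\begin{proof}[Proof of Lemma \ref{CPlemma}]
By (\ref{pairing}) it suffices to show that $w\in p^2H$. Lemma \ref{Philemma}(a) with $e=0$ shows that $p$ divides $w_{0,0}=a_N$.

Let $\psi$ be the endomorphism of $BP_*(\CP)$ induced by the self-map of degree $c$, and put
\[
\varepsilon=(\psi-\rho_{p+1})\beta_{k_N}.
\]
Then $\langle z^{k_j},\varepsilon\rangle=(\rho_j-\rho_{p+1})\langle z^{k_j},\beta_{k_N}\rangle$. The coefficient of $\beta_{k_N}$ in $\varepsilon$ is $\rho_N-\rho_{p+1}$, which has valuation $1$ by (\ref{valuation}). Hence there is an $a\in\Z_{(p)}$ such that the polynomial $w'$ associated to $\gamma'=\gamma-a\varepsilon$ has no constant term. We have
\begin{equation}\label{gammaprime}
\langle z^{p^2},\gamma'\rangle=0,\qquad
\langle z^p,\gamma'\rangle=-a(\rho_1-\rho_{p+1})\langle z^p,\beta_{k_N}\rangle.
\end{equation}

Now $w'\in pH$, and we apply Lemma \ref{Philemma}(a) to $\gamma'$ with $e=1$. Only $\omega_{1,0}$ and $\omega_{0,1}$ can be non-zero, and the equations $\Phi_0=\Phi_1=0$ show that both vanish. Thus $w'\in p^2H$.

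Next we consider the monomial $m_1^{p+2}m_2^2$, of weight $N-1$. It does not occur in $g^p$. By (\ref{gammaprime}) it therefore does not occur in $\langle z^p,\gamma'\rangle$, so
\[
\sum_{s,b}w'_{s,b}\,M_p(p+2-s,2-b)=0.
\]
The terms with $s+b<4$ are zero, and those with $s+b>4$ vanish mod $p^5$. For $s+b=4$ the second factor is $\binom p{2-b}$, which is divisible by $p$ unless $b=2$. We conclude that $\nu(w'_{2,2})\geq5$.

We can now apply Lemma \ref{Philemma} to $\gamma'$ with $e=2$. Part (a) and (\ref{relation}) give $\Phi_3=0$. By part (b), the coefficient of $m_1m_2^3$ in $\langle z^p,\gamma'\rangle$ is then divisible by $p^4$. By (\ref{gammaprime}) this coefficient equals
\[
-a(\rho_1-\rho_{p+1})\,\frac{p(p-1)(p-2)(p-3)}6,
\]
which has valuation $\nu(a)+3$. Hence $p$ divides $a$. The polynomial associated to $\varepsilon$ lies in $pH$, and it follows that $w\in p^2H$.
\end{proof}

\subsection{Comparison with $\CP$}
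Suppose now that $Y$ is a space as in Theorem \ref{nonrealization}. Let $I=\{i:k_i\in D\}$. Thus $2\in I$, while $0$, $1$ and $p+1$ are not in $I$. For $i\in I$, let $e_i$ generate $QH_{2k_i}(Y)$ and let $z_i\in H^{2k_i}(Y)$ be the dual primitive class. The mod $p$ primitives are spanned by such classes, and their $p$th powers are non-zero.

Write $K$ for $p$-local complex $K$-theory. The algebras $BP_*(Y)$ and $K_0(Y)$ are polynomial on lifts of the generators of $H_*(Y)$. Choose lifts $\delta_i\in QBP_{2k_i}(Y)$ of the $e_i$. In $H\otimes QH_*(Y)$ we have
\[
\delta_i=\sum_{j\leq i}\delta_{i,j}e_j,
\]
where $\delta_{i,j}=\langle z_j,\delta_i\rangle$ has weight $i-j$ and $\delta_{i,i}=1$. Reduction mod $p$ turns the pairing into Milnor's coaction, with $m_n$ corresponding to $\xi_n$. Hence the coefficient of $m_1^{i-j}$ in $\delta_{i,j}$ is congruent to $\langle P^{i-j}z_j,e_i\rangle$.

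The $p$-typical orientation of $K$ takes $m_n$ to $p^{-n}$. It takes $\delta_i$ to an element $f_i\in QK_0(Y)$, whose Chern character we write as $f_i=\sum_{j\leq i}f_{i,j}e_j$. Since the weight of $m_n$ exceeds $n$ for $n\geq2$,
\begin{equation}\label{denominators}
\nu(f_{i,j})\geq j-i,\quad\text{with equality if and only if $P^{i-j}z_j\neq0$ mod $p$.}
\end{equation}

Let $L$ be the span of the $f_i$. The same construction applies to the other residue classes mod $p-1$, and it shows that $L$ is the intersection of $QK_0(Y)$ with $\bigoplus_i\Q e_i$. For every integer $a\geq0$, the dual of the unstable Adams operation $\psi^a$ multiplies $e_i$ by $a^{k_i}$ and preserves $L$. We denote it again by $\psi^a$.

Let $x\co L\to\Z_{(p)}$ take $f_2=e_2$ to $1$ and the other $f_i$ to $0$. Extend it rationally and put $\lambda_i=x(e_i)$.

\begin{lemma}\label{lambdalemma}
We have $4\in I$ and $\nu(\lambda_4)=-2$.
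\end{lemma}
\begin{proof}
Since $P^{2p-1}z_2=z_2^p$ is non-zero mod $p$, we have $2p+1\in I$ and $\nu(f_{2p+1,2})=1-2p$. Apply to $f_{2p+1}$ the product of the operators $\psi^c-\rho_j$ for $5\leq j\leq2p+1$, $j\neq p+1$. Because $p+1\notin I$, the result is an element of $L$ that involves only $e_j$ with $j\leq4$.

There are $2p-4$ factors, and $j=p+2$ is the only index among them that is congruent to $2$ mod $p$. By (\ref{valuation}), the coefficient of $e_2$ in the result has valuation
\[
(1-2p)+(2p-4)+1=-2.
\]
It follows from (\ref{denominators}) that $4\in I$ and $\nu(f_{4,2})=-2$. Now
\begin{align*}
x\bigl((\psi^c-\rho_2)(\psi^c-\rho_3)f_4\bigr)&=(\rho_4-\rho_2)(\rho_4-\rho_3)\lambda_4,\\
x\bigl((\psi^c-\rho_4)(\psi^c-\rho_3)f_4\bigr)&=(\rho_2-\rho_4)(\rho_2-\rho_3)f_{4,2}.
\end{align*}
The left hand sides are elements of $\Z_{(p)}$ that are congruent mod $p$. The second is a unit, hence so is the first.
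\end{proof}

\begin{lemma}\label{comparison}
For each $i\in I$ there is a class $\gamma\in BP_{2k_i}(\CP)$ such that
\[
\langle z^{k_j},\gamma\rangle=
\begin{cases}
k_j!\,\lambda_j\,\delta_{i,j},&\text{for $j\in I$, $j\leq i$,}\\
0,&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $b_k\in H_{2k}(\CP)$ be dual to $z^k$. Define a map of graded vector spaces $\kappa\co QH_*(Y;\Q)\to H_*(\CP;\Q)$ by $\kappa(e_j)=k_j!\lambda_jb_{k_j}$, and by zero in the other degrees. We must show that $\gamma=(1\otimes\kappa)(\delta_i)$, which lies in $BP_*(\CP)\otimes\Q$, is integral.

The $a$th power of the Hopf bundle has Chern character $e^{az}$. For $f\in L$ its value on $\kappa(f)$ is $x(\psi^af)$, which belongs to $\Z_{(p)}$. These powers span the $K$-theory of every skeleton of $\CP$, so $\kappa$ takes $QK_0(Y)$ into $K_0(\CP)$.

The $K$-theory Hurewicz image of $\delta_i$ lies in $K_*(BP)\otimes_{K_*}QK_*(Y)$. That of $\gamma$ therefore lies in
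\[
K_*(BP)\otimes_{K_*}K_*(\CP)=K_*(BP\wedge\CP_+).
\]
The Hattori--Stong theorem \cite{Ha}, \cite{St} states that $\pi_*MU\to K_*(MU)$ is split injective. The same then holds for $BP$, and hence for $BP\wedge\CP_+$, which is a wedge of suspensions of $BP$. Thus $\gamma$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonrealization}]
By Lemma \ref{lambdalemma} the class $z_4$ is defined, and $P^{4p-3}z_4=z_4^p$ is non-zero mod $p$. The Adem relation $P^1P^m=(m+1)P^{m+1}$ shows that $P^{4p-3}$ is a unit multiple of $(P^1)^{p-4}P^{3p+1}$. Hence $P^{3p+1}z_4\neq0$. It follows that $N=3p+5$ belongs to $I$ and that $\delta_{N,4}\notin pH$.

Let $\gamma$ be the class given by Lemma \ref{comparison} for $i=N$. Since $1$ and $p+1$ are not in $I$, it satisfies the hypothesis of Lemma \ref{CPlemma}. On the other hand $\nu((4p-3)!)=3$, so $\nu(k_4!\lambda_4)=1$ by Lemma \ref{lambdalemma}. Thus
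\[
\langle z^{k_4},\gamma\rangle=k_4!\,\lambda_4\,\delta_{N,4}
\]
does not lie in $p^2H$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BPtheorem}\textup{(ii)}]
Let $A$ be an $E_2$ Thom spectrum over $R=MU_{(p)}$, with base $X$, whose underlying spectrum is $\BPn n$. We first check that $A$ is a quotient of type $D_n$.

The ring maps $BP\to R\to A\to H\F_p$ identify $H_*(BP;\F_p)\to H_*(A;\F_p)$ with the usual inclusion of subalgebras of the dual Steenrod algebra. On Adams $E_2$-terms this induces the projection of $\F_p[q_0,q_1,\dots]$ onto the polynomial algebra on the $q_i$ with $i\leq n$. Both spectral sequences collapse, and $q_i$ detects $v_i$. Hence $A_*$ is the polynomial $\Z_{(p)}$-algebra on the $v_i$ with $1\leq i\leq n$. We may correct the other generators of $R_*$ by polynomials in these classes so that they map to zero. Thus $A$ is a quotient of type $D_n$.

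By Propositions \ref{necessary} and \ref{bipolynomial}, $BX$ is a simply connected loop space whose homology is bipolynomial of type $D_n$. For $n\geq2$ this contradicts Theorem \ref{nonrealization}.
\end{proof}

\appendix
\section{Mixing of homotopy types}\label{mixingsection}
The following lemma is a case of Zabrodsky's mixing construction \cite{Za}. We give the proof since we use it for spaces with infinitely many rational homotopy groups.

\begin{lemma}\label{mixing}
Let $Z$ be a simply connected space of finite type that is rationally a product of Eilenberg--Mac Lane spaces. Suppose given units $u_{i,p}\in\Z_{(p)}^\times$ for all $i\geq2$ and all primes $p$. Then there is a simply connected space $Z'$ with $\pi_*Z'=\pi_*Z$, and there are equivalences $h_p\co Z_{(p)}\to Z'_{(p)}$ that induce multiplication by $u_{i,p}$ on $\pi_i$.
\end{lemma}
\begin{proof}
We construct the Postnikov sections $P_iZ'$ and the maps $h_p$ by induction, starting from a point. Suppose that this has been done below degree $i$. The $k$-invariant $\kappa\in H^{i+1}(P_{i-1}Z;\pi_iZ)$ has finite order, by the assumption on the rational type. For each $p$, transport its $p$-primary component along $h_p$ and multiply it by $u_{i,p}$. This gives $p$-torsion classes in $H^{i+1}(P_{i-1}Z';\pi_iZ)$, of which only finitely many are non-zero. Let $P_iZ'$ be the fibre of their sum. By construction each $h_p$ lifts to an equivalence $(P_iZ)_{(p)}\to(P_iZ')_{(p)}$ that induces $u_{i,p}$ on $\pi_i$. The space $Z'$ and the required equivalences are obtained by passing to the homotopy limit.
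\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad}
J. F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.
\bibitem{AA}
J. F. Adams and M. F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. Oxford (2) 17 (1966), 31--38.
\bibitem{AG}
K. K. S. Andersen and J. Grodal, \emph{The Steenrod problem of realizing polynomial cohomology rings}, J. Topol. 1 (2008), 747--760.
\bibitem{ABGHR}
M. Ando, A. J. Blumberg, D. Gepner, M. J. Hopkins and C. Rezk, \emph{An $\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and twisted $R$-homology}, J. Topol. 7 (2014), 869--893.
\bibitem{AKC}
G. Angelini-Knoll and M. Chaminadour, \emph{Topological Hochschild homology of truncated Brown--Peterson spectra II}, arXiv:2603.11440.
\bibitem{AHL}
V. Angeltveit, M. A. Hill and T. Lawson, \emph{The spectra $ko$ and $ku$ are not Thom spectra: an approach using THH}, Geom. Topol. Monogr. 16 (2009), 1--8.
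\bibitem{AB}
O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019), 56--78.
\bibitem{BSS}
S. Basu, S. Sagave and C. Schlichtkrull, \emph{Generalized Thom spectra and their topological Hochschild homology}, J. Inst. Math. Jussieu 19 (2020), 21--64.
\bibitem{Bo}
M. B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, Preprint, Bielefeld, 1985.
\bibitem{CM}
S. G. Chadwick and M. A. Mandell, \emph{$E_n$ genera}, Geom. Topol. 19 (2015), 3193--3232.
\bibitem{CE}
A. Clark and J. Ewing, \emph{The realization of polynomial algebras as cohomology rings}, Pacific J. Math. 50 (1974), 425--434.
\bibitem{Cr}
P. Cranford, \emph{Generalized Thom spectra, conjugate stacks, and truncated Brown--Peterson spectra}, arXiv:2610.18754.
\bibitem{De}
S. K. Devalapurkar, \emph{Higher chromatic Thom spectra via unstable stable homotopy theory}, Algebr. Geom. Topol. 24 (2024), 49--108.
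\bibitem{HW}
J. Hahn and D. Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. (2) 196 (2022), 1277--1351.
\bibitem{Ha}
A. Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966), 259--280.
\bibitem{Hu}
J. R. Hubbuck, \emph{Generalized cohomology operations and $H$-spaces of low rank}, Trans. Amer. Math. Soc. 141 (1969), 335--360.
\bibitem{Jo}
M. Joachim, \emph{Higher coherences for equivariant $K$-theory}, in Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, 2004, 87--114.
\bibitem{LN}
T. Lawson and N. Naumann, \emph{Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime $2$}, Int. Math. Res. Not. (2014), 2773--2813.
\bibitem{LMS}
L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
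\bibitem{Lu}
J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Mah}
M. Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. 46 (1979), 549--559.
\bibitem{MM}
J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) 81 (1965), 211--264.
\bibitem{MT}
M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.
\bibitem{RW}
D. C. Ravenel and W. S. Wilson, \emph{Bipolynomial Hopf algebras}, J. Pure Appl. Algebra 4 (1974), 41--45.
\bibitem{Ru}
Y. B. Rudyak, \emph{The spectra $k$ and $kO$ are not Thom spectra}, Proc. Sympos. Pure Math. 63, Amer. Math. Soc., 1998, 475--483.
\bibitem{Sch}
C. Schlichtkrull, \emph{Thom spectra that are symmetric spectra}, Doc. Math. 14 (2009), 699--748.
\bibitem{St}
R. E. Stong, \emph{Relations among characteristic numbers I}, Topology 4 (1965), 267--281.
\bibitem{Za}
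A. Zabrodsky, \emph{Hopf spaces}, North-Holland Mathematics Studies 22, 1976.
\end{thebibliography}
\end{document}
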